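\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ve}{{\bf e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Transport in Cut-and-Project Tilings]{Bounded and Pattern Equivariant Transport in Cut-and-Project Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If one pattern equivariant mass distribution on a tiling can be carried to another by a bounded transport, can the transport be made weakly pattern equivariant? Kelly and Sadun conjectured that it can. They proved this in dimension 1, and for cut-and-project tilings of codimension 1 with canonical window. We find the exact range of their theorem. In codimension 1 it holds for every window that is a finite union of intervals, with no Diophantine condition, if and only if the dimension is at most 4. For canonical windows it fails whenever the dimension and the codimension are both at least 2.
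\end{abstract}
\maketitle

\section{Introduction and Results}

When can one distribution of mass on $\R^n$ be turned into another without moving any mass more than a fixed distance? By work of Laczkovich \cite{L}, this happens when the difference of the two masses in each region is at most a constant times the size of the region's boundary. The proof uses the Hall Marriage Theorem and gives no rule for moving the mass. If both distributions can be read off from the local patterns of a tiling, one would like a transport that can be read off as well, at least to any desired accuracy. Such a transport is called {\em weakly pattern equivariant} (PE).

Kelly and Sadun translated this problem into the cohomology of the hull $\Omega_\T$. The terms in their theorem are recalled in Section \ref{Background}.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{KS}}]\label{KS}
Let $f_1,f_2$ be positive strongly PE mass distributions on a repetitive aperiodic tiling $\T$ of $\R^n$ with finite local complexity.
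\begin{enumerate}
\item A bounded transport between them exists exactly when $[f_1]-[f_2]\in\check H^n(\Omega_\T,\R)$ is well-balanced (WB). A weakly PE transport exists exactly when this class is asymptotically negligible (AN).
\item Every WB class is AN if $n=1$, or if $\T$ is a cut-and-project tiling of codimension 1 with canonical window.
\end{enumerate}
\end{thm}

They conjectured that WB always implies AN. Part (2) raises two questions:
\begin{enumerate}
\item Does the window have to be canonical?
\item Does the codimension have to be 1?
\end{enumerate}

For example, take a window made of two intervals of equal length, and try to move the points coming from one interval onto the points coming from the other. Whether a bounded transport exists now depends on how well the slope and the endpoints can be approximated. The proof of Theorem \ref{KS}(2), which lists generators of the cohomology, does not apply. The answer turns out to depend on the dimension.

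\begin{thm}\label{A}
Let $\T$ be a repetitive aperiodic cut-and-project tiling of $\R^n$, of codimension 1, whose window is a finite union of intervals. If $n\le4$, then every WB class in $\check H^n(\Omega_\T,\R)$ is AN. Thus two positive strongly PE mass distributions admit a bounded transport if and only if they admit a weakly PE one.
\end{thm}

\begin{thm}\label{B}
For every $n\ge5$ there is a tiling of the same kind, whose window consists of two intervals of equal length, with a WB class that is not AN.
\end{thm}

\begin{thm}\label{C}
For all $n\ge2$ and $c\ge2$ there is a repetitive aperiodic cut-and-project tiling of $\R^n$, of codimension $c$ and with canonical window, with a WB class that is not AN.
\end{thm}

Together with Theorem \ref{KS}, these cover every dimension and codimension.

\begin{cor}
The Kelly--Sadun conjecture holds for all cut-and-project tilings of dimension $n$ and codimension $c$
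\begin{itemize}
\item whose window is a finite union of polytopes, if and only if $n=1$, or $c=1$ and $n\le4$;
\item whose window is canonical, if and only if $n=1$ or $c=1$.
\end{itemize}
\end{cor}

Bounded transport for cut-and-project sets has been much studied; see \cite{HKW,KS2} and the survey \cite{SS}. For interval windows, Diophantine conditions were recently removed from the bi-Lipschitz problem \cite{H,BL}. The argument of \cite{H}, like ours, passes from one rational approximation to the next. Measurable equidecompositions of windows are obtained in \cite{EGKL}, but these do not give the continuity that weak pattern equivariance requires.

In Section \ref{Background} we restate WB and AN in terms of the equation $\dv V=u$. In Section \ref{Picture} we reduce the case of codimension 1 to a question about nested convex sets. Sections \ref{secA}, \ref{secB} and \ref{secC} contain the proofs of the three theorems.

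\section{Background}\label{Background}

From now on $n\ge2$. We write $B$ for the closed unit ball, $\|\cdot\|$ for the sup norm, and $e(t)=e^{2\pi it}$. For convex sets, $|K|$ is the volume, $h_K$ the support function, and $V(\cdot,\dots,\cdot)$ the mixed volume; see \cite{Sch}.

As in \cite{KS}, tilings are repetitive and aperiodic, have finite local complexity, and consist of convex polytopes meeting face to face. A function or cochain is {\em strongly PE} if its values are determined by the pattern within a fixed radius. It is {\em weakly PE} if it is a uniform limit of strongly PE ones. Let $\W$ denote the continuous weakly PE functions and vector fields. This class is closed under uniform limits, composition with continuous maps, and convolution with finite measures.

A strongly PE $n$-cochain $\alpha$ is WB if its sum over every patch is at most a constant times the area of the patch's boundary. Equivalently, $\alpha=\delta\beta$ with $\beta$ bounded \cite[Theorems 1.3 and 3.2]{KS}. Its class is AN if $\beta$ can be taken weakly PE.

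Fix Schwartz probability densities $\phi$ on $\R^n$ and $\phi^1$ on $\R$ whose Fourier transforms are supported in the ball of radius $1/4$. Write $\phi_R$ and $\phi^1_R$ for their dilates to scale $R$, again of mass 1. Averaging the unit flows along segments shows that every probability measure $\psi$ with finite first moment satisfies
\begin{equation}\label{seg}
\delta_0-\psi=\dv\kappa,\quad\text{with $\kappa$ a vector measure of mass at most }\textstyle\int|y|\,d\psi.
\end{equation}

A {\em comb} is a sum $\mu$ of point masses, with strongly PE weights, on a set locally derived from $\T$. Assigning each point to a nearby tile gives a cochain, whose class we call $[\mu]$.

\begin{lem}\label{fields}
The class $[\mu]$ is WB if and only if $\phi*\mu=\dv V$ with $V$ bounded. In that case $V$ can be taken continuous. The class is AN if and only if $V$ can be taken in $\W$.
\end{lem}

\begin{proof}
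A Schwartz function of integral zero is the divergence of a Schwartz field. So, up to the divergence of a field in $\W$, we may move the masses to the centers $p(t)$ of their tiles. Let $\alpha(t)$ be the resulting masses. If $\alpha=\delta\beta$, then $\mu=\sum\beta(c)(\delta_{p(t)}-\delta_{p(t')})$, summed over faces $c=t\cap t'$. The same remark then gives $V$.

Conversely, a bounded $V$ can be made continuous by convolving with $\phi$ and using \eqref{seg}. Up to the divergence of a field in $\W$, we may replace each translate of $\phi$ by a bump supported inside the tile. Then let $\beta(c)$ be the flux through $c$.
\end{proof}

A cut-and-project scheme is a lattice $\Gamma=\{(\gamma,\gamma^*)\}\subset\R^n\times\R^c$, which we take to have covolume 1. It projects injectively to $\R^n$ and densely to $\R^c$. Given a window $W$ that is a finite union of polytopes, and $x$ such that no $x+\gamma^*$ lies on $\partial W$, put $X=\{\gamma:x+\gamma^*\in W\}$. The tiling $\T$ is mutually locally derivable with $X$. Aperiodicity means that $\gamma\mapsto\gamma^*$ is injective. Let
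$$\Lambda=\{(k,\xi)\in\R^c\times\R^n:\ k\cdot\gamma^*-\xi\cdot\gamma\in\Z\text{ for all }\gamma\}.$$

We use two standard facts (see \cite{Schl}). First, $\T$ is uniquely ergodic. So for $V\in\W$, as $R\to\infty$, $\phi_R*V$ tends uniformly to a constant and $R\|\nabla\phi_R*V\|\to0$. Second, a large enough patch around $\gamma\in X$ determines $x+\gamma^*$ to any given accuracy. In particular $y\mapsto e(\xi\cdot y)$ lies in $\W$ for $(k,\xi)\in\Lambda$.

A patch of fixed size around $\gamma$ is determined by finitely many conditions of the form $x+\gamma^*+\eta^*\in W$. Hence every class in $\check H^n$ is represented by a comb
$$\mu_f=\sum_\gamma f(x+\gamma^*)\delta_\gamma,$$
where $f$ is piecewise constant with compact support. If the class is WB then $\int f=0$.

\section{The Convex Picture}\label{Picture}

In this section $c=1$, $\mu_f$ is a comb with $f$ a step function of integral zero, and $u=\phi*\mu_f$. We split $u$ into pieces that are nearly functions of one variable. We then ask how their fluxes can be kept bounded by adding divergence-free fields. Nonlinear corrections of this kind go back to Bourgain and Brezis \cite{BB}, and martingale models for related problems appear in \cite{ASW}.

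\subsection*{Scales}
Every nonzero $(k,\xi)\in\Lambda$ has $\xi\ne0$. Choose $\rho_0\le1$ so small that those with $|\xi|\le\rho_0$ have $|k|\ge1$. Let $z_{i+1}=(q_{i+1},\xi_{i+1})$ have the least positive first coordinate among the vectors of $\Lambda$ with $|\xi|\le\rho_i/2$, and put $\rho_{i+1}=|\xi_{i+1}|$. The $q_i$ are nondecreasing, each $z_i$ is primitive, consecutive $z_i$ are independent, and
\begin{equation}\label{best}
|\xi|>\rho_i/2\quad\text{for nonzero $(k,\xi)\in\Lambda$ with }|k|<q_{i+1}.
\end{equation}
Let $\pi_i(k,\xi)=\xi-k\xi_i/q_i$. Choosing preimages with $|k|\le q_{i+1}/2$ shows that
\begin{equation}\label{farey}
\text{nonzero vectors of $\pi_{i+1}\Lambda$ have length at least }\rho_i/4.
\end{equation}

Since $z_i/q_i\to(1,0)$, aperiodicity prevents the $z_i$ from staying in one plane. Put $a_1=1$, and let $a_{s+1}$ be the largest index such that $z_{a_s},\dots,z_{a_{s+1}}$ span a plane. List the numbers $a_s$ and $a_{s+1}-1$ as $i_1<i_2<\cdots$. If $s\ge2$ and $a_s\le i<a_{s+1}$, then
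$$1\lesssim|z_{a_s-1}\wedge z_i\wedge z_{i+1}|\lesssim q_{i+1}\rho_i\rho_{a_s-1}.$$
Therefore
\begin{equation}\label{growth}
q_{i+1}\rho_i\gtrsim2^{b/2}\qquad\text{for }i=i_b.
\end{equation}
Set $\eps_b=b^{-2}$, $R_b=\eps_b^{-2}/\rho_{i_b}$, $u_0=u$ and $u_b=\phi_{R_b}*u_{b-1}$.

\begin{prop}\label{ridge}
For large $b$ there are a unit vector $\theta_b$, a continuous function $g_b$ on $\R$ of mean zero and period $\ell_b\le4\eps_b^2R_b$, a trigonometric polynomial $F_b\in\W$, and a field $E_b\in\W$, with these properties.
\begin{enumerate}
\item $u_{b-1}-u_b=\dv(F_b\theta_b+E_b)$, with $\|E_b\|\lesssim\eps_b$. Also $\|u_b\|\lesssim\eps_b/R_b$.
\item For each $y$ there is $t_0$ such that $|F_b(y+y')-g_b(t_0+\theta_b\cdot y')|\le\eps_b^2\|g_b\|$ for $|y'|\le R_b$.
\item The derivatives of $F_b$ perpendicular to $\theta_b$ are at most $\|g_b\|/R_b$.
\end{enumerate}
\end{prop}

\begin{proof}
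Put $i=i_{b-1}$, $j=i_b$, $R=R_b$ and $M=R/\eps_b$, so that $M\rho_j=b^6$. Let $S$ be the set of $(k,\xi)\in\Lambda$ with $|k|\le M$ and $|\xi|\le1/R_{b-1}$. We claim that $S$ lies in the plane $\Pi$ spanned by $z_j$ and $z_{j+1}$.

Let $z\in S$. By \eqref{growth}, both $|\pi_jz|$ and $|\pi_{j+1}z|$ are $o(\rho_i)$. If $j=i+1$, then \eqref{farey} gives $z\in\Z z_j$. Otherwise $z_i,\dots,z_{j+1}$ all lie in $\Pi$. By Dirichlet's theorem there is $1\le N\le25$ such that $N(k/q_{j+1})z_{j+1}$ is congruent modulo $\Z z_i+\Z z_{i+1}$ to $tz_i+t'z_{i+1}$, with $|t|,|t'|\le1/5$. Then $Nz$ is congruent to a lattice vector whose coordinates have sizes at most $\frac25q_{i+1}$ and $\frac25\rho_i+o(\rho_i)$. That vector is zero by \eqref{best}, so $z\in\Pi$.

Write $\pi_{j+1}(\Lambda\cap\Pi)=\Z\omega$, so that $|\omega|\ge\rho_j/4$. Put $\theta_b=\omega/|\omega|$, $\ell_b=1/|\omega|$ and $\zeta=\xi_{j+1}/q_{j+1}$. By \eqref{growth}, $M/q_{j+1}$ and $RM|\zeta|$ are exponentially small in $b$. Each nonzero $z\in S$ therefore has $\xi=l\omega+k\zeta$ with $l$ a nonzero integer, and $|\xi\cdot\theta_b|>1/R$.

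We now truncate as in the Erd\H os--Tur\'an inequality (compare \cite{V}). Let $f_M=f*\phi^1_{1/M}$. Then $|f-f_M|\le f^+$ for a function $f^+$ with spectrum in $[-M,M]$ and integral $O(1/M)$. For instance, place at each jump of $f$ a multiple of $\phi^1*(1+|\cdot|)^{-n-2}$, compressed by the factor $M$. Write $u_{b-1}=\Phi*\mu_f$, where $\Phi\ge0$. By Poisson summation,
$$P(y):=\Phi*\mu_{f_M}(y)=\sum_{(k,\xi)\in S\setminus0}\hat f_M(k)\hat\Phi(\xi)\,e(kx+\xi\cdot y).$$

The remainder $v=u_{b-1}-P$ lies in $\W$, and $|v|\le\Phi*\mu_{f^+}$. This majorant also has its frequencies in $S$. Let $\lambda$ be the measure with density $\phi^1_R$ on the line $\R\theta_b$. Convolution with $\lambda$ or with $\phi_R$ kills every nonzero frequency from $S$. Hence $\lambda*|v|\lesssim1/M$ and $u_b=\phi_R*v=O(1/M)$. In particular, $|v|$ has integral $O(\eps_b)$ over each segment of length $R$ parallel to $\theta_b$. Now
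$$u_{b-1}-u_b=P+(\delta_0-\phi_R)*(\delta_0-\lambda)*v+(\delta_0-\phi_R)*\lambda*v.$$
On its line, $\delta_0-\lambda$ is the derivative of a function bounded by $C(1+|t|/R)^{-2}$. By this and \eqref{seg}, the last two terms are $\dv E_b$ with $E_b\in\W$ and $\|E_b\|\lesssim\eps_b$.

Let $F_b$ be the termwise primitive of $P$ in the direction $\theta_b$. Then $F_b(y)=H(x+\zeta\cdot y,\theta_b\cdot y)$, where $H(\tau,t)$ is a combination of the functions $e(k\tau+lt/\ell_b)$. Complete $z_{j+1}$, which has $l=0$, to a basis of $\Lambda\cap\Pi$. This shows that $H$ has a period of the form $(1/q_{j+1},t_1)$. Bernstein's inequality gives $\|\partial_\tau H\|\le2\pi M\|H\|$. So (2) and (3) hold with $g_b=H(0,\cdot)$.
\end{proof}

\subsection*{Steps and chains}
A {\em step} is a pair $\sigma=(\theta,G)$, where $\theta\ne0$ and $G$ is a bounded random variable of mean zero. For a compact convex set $K$ define
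$$T_\sigma K=\{\E Y:\ Y\text{ is a random point of }K,\text{ and }\theta\cdot(Y-\E Y)\text{ has the law of }G\}.$$
We write $T_G$ when $\theta$ is understood. By conditioning, $Y$ can be taken to be a function of $G$. Thus $T_\sigma K$ is a compact convex subset of $K$. Its slice $\{\theta\cdot y=t\}$ is the Minkowski average of the slices of $K$ at the levels $t+G$. The operator is monotone, and
$$T_G(K+L)\supset T_GK+L,\qquad T_{sG}(sK)=sT_GK,\qquad T_{sG}K\supset T_GK\quad(0<s\le1).$$
If $|\theta|=1$, moving $Y\in K$ along $\theta$ shows that
\begin{equation}\label{approx}
|\theta\cdot(Y-\E Y)-G|\le\eps\quad\Longrightarrow\quad\E Y\in T_G(K+\eps B).
\end{equation}
If $G'$ is an independent copy of $G$, then subtracting independent points, and conditioning on $G$, give
\begin{equation}\label{sym}
T_GK-T_GK\subset T_{G-G'}(K-K),\qquad T_{G-G'}K\subset T_GK.
\end{equation}

A {\em chain} for a sequence of steps, with operators $T_b$, is a sequence of nonempty compact convex sets, defined for large $b$, such that $K_b\subset T_bK_{b-1}$. If we only know that $K_b\subset T_b(K_{b-1}+\delta_bB)$ with $\sum\delta_b<\infty$, then the sets $K_b+(\sum_{b'>b}\delta_{b'})B$ form a chain. By \eqref{approx}, summable changes of the unit vectors $\theta_b$, and of the $G_b$ in sup norm, therefore do not affect the existence of chains, or of chains of arbitrarily small diameter.

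\begin{thm}\label{dict}
Let $G_b$ be the value of $g_b$ at a uniformly random point of its period. Then $[\mu_f]$ is WB if and only if the steps $(\theta_b,G_b)$ have a chain. It is AN if and only if they have chains of arbitrarily small diameter.
\end{thm}

\begin{proof}
We drop the index $b$ from $\theta,\ell,R,\eps,F,g,E$.

Suppose that $u=\dv V_0$ with $V_0$ bounded and continuous. Put $V_b=\phi_R*V_{b-1}$, and let $K_b$ be the closed convex hull of the values of $V_b$. The field $V_{b-1}-V_b-F\theta-E$ is divergence-free and has size $O(1+\|g\|)$. Let $\chi$ be the uniform probability measure on the disc of radius $\eps R$ in $\theta^\perp$. Apply the divergence theorem to cylinders over this disc, of height at most $\ell$. For $0\le t\le\ell$ we get
$$\theta\cdot(\chi*V_{b-1})(y-t\theta)=\text{const}+g(t_0-t)+O\big(\eps(1+\|g\|)\big).$$
The left side is bounded, so $\|g\|\lesssim1$.

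Let $\lambda$ be the uniform probability measure on $[0,\ell]\theta$. By \eqref{approx}, $\lambda*\chi*V_{b-1}$ takes values in the convex set $T_b(K_{b-1}+C\eps B)$. So does its convolution with $\phi_R$, which is $V_b+O(\eps)$. This gives a chain. If $V_0\in\W$, unique ergodicity makes the diameters tend to zero.

Conversely, let $K_b$ be a chain. Then $\|g\|\lesssim1$. Fix $b'\ge b$. Suppose that $Y\in\W$ has $\dv Y=u_b-u_{b'}$ and takes values in $K_b+sB$, with $s\le1$. We construct $Y'\in\W$ with $\dv Y'=u_{b-1}-u_{b'}$ and values in $K+C\eps B$, where $K=K_{b-1}+sB$.

The field $\bar Y=\phi_R*Y$ takes values in $T_bK$, and $\|\nabla\bar Y\|\lesssim1/R$. By \eqref{seg} and the bound on $u_b$, we have $\dv Y=\dv(\bar Y+E')$ with $E'\in\W$ and $\|E'\|\lesssim\eps$.

Take smooth partitions of unity at scale $\eps$: $\{\chi_i\}$ on $T_bK$, centered at points $v_i\in T_bK$, and $\{\chi'_j\}$ on $\R$. Let $Y_i$ be a function of $G=G_b$ showing that $v_i\in T_bK$. Let $w_{ij}$ be the component in $\theta^\perp$ of $\E[(Y_i-v_i)\chi_j'(G)]/\E\chi'_j(G)$. If the denominator vanishes, use the nearest $j$ for which it does not. The function $w(v,t)=\sum\chi_i(v)\chi'_j(t)w_{ij}$ has Lipschitz constant $O(1/\eps)$, and $\E w(v,G)=0$. Moreover
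$$v+t\theta+w(v,t)\in K+C\eps B$$
when $v\in T_bK$ and $t$ is within $\eps$ of the range of $g$.

Put $Z=w(\bar Y,F)$. By Proposition \ref{ridge}, $\|\lambda*Z\|\lesssim\eps$, and $\|\dv Z\|\lesssim1/(\eps R)$ because $Z\perp\theta$. Write $\delta_0-\lambda=\partial_\theta\kappa$ with $\kappa$ of mass at most $\ell$, and let $A=\kappa*Z$. The field $\partial_\theta A-\theta\dv A$ is divergence-free, lies in $\W$, and equals $Z+O(\eps)$. So we can take
$$Y'=\bar Y+E'+F\theta+E+\partial_\theta A-\theta\dv A.$$

Start from a constant field in $K_{b'}$ and iterate. For large $b$ and all $b'>b$, we obtain a field in $\W$ with divergence $u_b-u_{b'}$ and values within $O(1/b)$ of $K_b$. Now $u_{b'}\to0$, and $u-u_b$ is the divergence of a field in $\W$ by \eqref{seg}. A weak-$*$ limit as $b'\to\infty$ shows that $[\mu_f]$ is WB.

If there are chains of arbitrarily small diameter, translate them to lie near the origin. We can then choose $b_1<b_2<\cdots$ so that $u_{b_m}-u_{b_{m+1}}$ is the divergence of a field in $\W$ of norm at most $2^{-m}$. Summing these fields shows that $[\mu_f]$ is AN.
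\end{proof}

\section{Theorem \ref{A}}\label{secA}

We build a small chain out of a given one, and use volume to show that it never becomes empty. This takes two inequalities. The first holds in every dimension. Its proof is modeled on Demailly's Morse inequalities \cite{D}; see \cite{HKP,LX} for their toric and convex counterparts.

\begin{prop}\label{morse}
For each $\eps>0$ there is $\delta>0$, depending only on $\eps$ and $n$, with the following property. Let $B\supset K_0\supset\dots\supset K_m$ and $B\supset L_1\supset\dots\supset L_m$ be nonempty compact convex sets, with $K_0\subset K_m+\delta B$. Then
$$\sum_{j=1}^m\big(|K_{j-1}+L_j|-|K_j+L_j|\big)\le\eps.$$
\end{prop}

\begin{proof}
Translate so that $0\in K_m\cap L_m$. Add $B$ to each $K_j$, which only increases the sum. By approximation we may assume that the support functions $h_j$ of $K_j$ and $w_j$ of $L_j$ are smooth on the sphere $S^d$, $d=n-1$, and strictly decreasing in $j$. We may also assume that $1\le h_j\le4$, that $0<w_j<3$, and that $Hh_j>0$, where $Hh=\nabla^2h+h\,\mathrm{Id}$.

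Let $(h_t,w_t)$ be the piecewise linear path through
$$(h_0,3),\ (h_0,w_1),\ (h_1,w_1),\ (h_1,w_2),\ \dots,\ (h_m,w_m),\ (h_m,0).$$
Write $\det(\lambda Hh+Hw)=\sum\lambda^{d-k}D_k$, and put $I_k=\iint|\dot h|D_k$ and $J_k=\iint|\dot w|D_k$. By the first variation formula for volume, the sum to be estimated is $\sum I_k$, and $\sum(I_k+J_k)\lesssim1$. Also $I_0=|K_0|-|K_m|\lesssim\delta$. It is therefore enough to prove
\begin{equation}\label{rec}
I_k\lesssim\lambda I_{k-1}+1/\lambda\qquad(1\le k\le d,\ \lambda\ge6).
\end{equation}

Put $\psi_t=\lambda h_t-w_t$ and $S_t(v)=\{\theta\in S^d:\psi_t(\theta)\le v\cdot\theta\}$ for $v\in\R^n$. Call $(t,\theta)$ an {\em event} for $v$ if $\nabla\psi_t+\psi_t\theta=v$. Its index is the number of negative eigenvalues of $H\psi_t$. Events occur only for $|v|\le5\lambda$. The map $(t,\theta)\mapsto\nabla\psi_t+\psi_t\theta$ has Jacobian $|\dot\psi\det H\psi|$. So for almost every $v$ the events are nondegenerate and avoid the corners of the path.

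On each linear piece, after reversing time if necessary, $\psi_t=\psi^0-t\chi$ with $\chi>0$. Then $S_t(v)$ is a sublevel set of $(\psi^0-v\cdot\theta)/\chi$, and the events are the critical points that are crossed. By Morse theory, an event of index $k$ attaches a $k$-cell to $S_t(v)$ if $h$ is moving, and removes one if $w$ is moving. Let $a_k$ and $r_k$ be the integrals over $v$ of the numbers of such attachments and removals.

Let $\mu_1\ge\dots\ge\mu_d\ge0$ be the eigenvalues of $Hw$ relative to $Hh$, so that $D_k\asymp\mu_1\cdots\mu_k\det Hh$. At index $k$ we have $|\det H\psi|\le\lambda^{d-k}D_k$. By the area formula,
\begin{equation}\label{upper}
a_k\le\lambda^{d-k+1}I_k,\qquad r_k\le\lambda^{d-k}J_k.
\end{equation}
In the other direction, $\mu_k<2\lambda$ implies $D_k\lesssim\lambda D_{k-1}$, and $\mu_{k+1}>\lambda/2$ implies $D_k\lesssim D_{k+1}/\lambda$. (Quantities with index $d+1$ are zero.) In the remaining case the index is $k$ and $|\det H\psi|\gtrsim\lambda^{d-k}D_k$. Hence
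\begin{equation}\label{lower}
I_k\lesssim\lambda^{k-d-1}a_k+\lambda I_{k-1}+1/\lambda.
\end{equation}

Follow the quantity $b_k-\tilde b_{k-1}$ for the set $S_t(v)$. Here $b_i$ are the Betti numbers, $\tilde b_0=\max(b_0-1,0)$, and $\tilde b_i=b_i$ for $i>0$. Attaching a $k$-cell raises this quantity by 1. Attaching a $(k\pm1)$-cell lowers it by 0 or 1, and other cells leave it unchanged. At the end of the path it vanishes, because the set is then empty or a convex subset of an open hemisphere. So
\begin{equation}\label{betti}
a_k\le a_{k-1}+a_{k+1}+r_k+\int_{|v|\le5\lambda}\tilde b_{k-1}(S_0(v))\,dv.
\end{equation}

On $S_0(v)=\{\lambda h_0-v\cdot\theta\le3\}$ we have $v\cdot\theta\ge\lambda/2$. So convex combinations of its points have length at least $1/10$. Its spherical convex hull therefore lies in $S'=\{\lambda h_0-v\cdot\theta\le30\}$, and the inclusion $S_0(v)\to S'$ is null-homotopic. Thus $\tilde b_{k-1}(S_0(v))\le\dim H_k(S',S_0(v))$. This is at most the number of events of index $k$ that occur as $w$ grows from 3 to 30. As in \eqref{upper}, its integral is $O(\lambda^{d-k})$. Now \eqref{upper} and \eqref{betti} give $a_k\lesssim\lambda^{d-k+2}I_{k-1}+\lambda^{d-k}$, and \eqref{lower} gives \eqref{rec}.
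\end{proof}

The second inequality is the only place where the dimension matters. Write $\D_G(P)=|P|-|T_GP|$.

\begin{prop}\label{doubling}
For each $s\ge1$ there is $C_s$ such that $\D_{sG}(P)\le C_s\D_G(P)$ for every convex body $P\subset\R^4$ and every step with $G$ symmetric.
\end{prop}

\begin{proof}
Implied constants may depend on $s$. Take $|\theta|=1$, let $a$ be the essential supremum of $|G|$, and let $P_t\subset\R^3$, $0\le t\le\ell$, be the slices of $P$. Let $\kappa$ be the volume of the part of $P$ with $t<a$ or $t>\ell-a$. Then $\kappa\le\D_G(P)$. By convexity, the caps of depth $O(a)$ have volume $O(\kappa)$. So we may assume that $I=[20sa,\ell-20sa]$ is nonempty. For $|g_i|\le10sa$ put
$$\Psi(g_1,g_2,g_3)=\int_I\big(|P_t|-V(P_{t+g_1},P_{t+g_2},P_{t+g_3})\big)\,dt.$$
With $G_i$ independent copies of $G$, we have $\D_G(P)=\E\Psi(G_1,G_2,G_3)+O(\kappa)$, and likewise for $sG$.

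Since $h_{P_t}$ is concave in $t$, the symmetric function $\Psi$ is convex in each variable. Adding a constant to all three variables changes $\Psi$ by $O(\kappa)$, because $V(P_{t_1},P_{t_2},P_{t_3})\lesssim|P_{(t_1+t_2+t_3)/3}|$. Concavity also gives $V(P_{t+r},P_t,P_t)\le|P_t|+\frac r3\frac d{dt}|P_t|$, so $\Psi(r,0,0)\ge-O(\kappa)$.

Let $U(r)=\Psi(r,0,0)+\Psi(-r,0,0)$, which is even and convex, with $U(0)=0$. Jensen's inequality and the symmetry of $G$ give $\E U(G)\lesssim\D_G(P)$. For $g_1\le g_2\le g_3$, convexity in $g_2$ gives
\begin{equation}\label{middle}
\Psi(g_1,g_2,g_3)\le\max\{\Psi(g_1,g_1,g_3),\Psi(g_1,g_3,g_3)\}\le U(g_3-g_1)+O(\kappa).
\end{equation}
So $\D_{sG}(P)\le3\E U(2sG)+O(\kappa)$. It remains to prove that $U(3r)\lesssim U(2r)+\kappa$ for $0\le r\le sa$, and to apply this a bounded number of times.

Put $\tilde P_t=\frac12(P_{t-r}+P_{t+r})$, $D_t=h_{P_t}-h_{\tilde P_t}\ge0$ and $X_t=P_{t-r}+P_t+P_{t+r}$. Extend $V$ multilinearly to differences of support functions. Expanding gives $V(D_t,X_t,X_t)\le4(|P_t|-|\tilde P_t|)$. By \eqref{middle}, its integral over $I$ is $O(U(2r)+\kappa)$. On the other hand,
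$$U(3r)=2\sum_{|k|\le2}(3-|k|)\int_IV(D_{t+kr},P_t,P_t)\,dt,$$
and $P_t$ is a Minkowski summand of $X_t$ and of $X_{t\pm r}$. Write $D,X$ for $D_t,X_t$, and $D',X'$ for $D_{t+r},X_{t+r}$. It is enough to show that
\begin{equation}\label{shift}
V(D,X',X')+V(D',X,X)\lesssim V(D,X,X)+V(D',X',X').
\end{equation}

Let $Z$ be $X$ or $X'$, let $\langle f,g\rangle=V(f,g,Z)$, and let $A=P_t+P_{t+r}$. By the Alexandrov--Fenchel inequality, the form
$$q(f,g)=\langle f,A\rangle\langle g,A\rangle/\langle A,A\rangle-\langle f,g\rangle$$
is positive semidefinite. We have $0\le\langle D,A\rangle\le\langle A,A\rangle$ and $-\langle D,D\rangle\le\langle D,\tilde P_t\rangle$. So $q(D,D)\le2\langle D,X\rangle$, and similarly $q(D',D')\le2\langle D',X'\rangle$. Since $h_{X'}=3h_{P_{t+r}}-2D'$ and $-\langle D,D'\rangle\le q(D,D')$, the Cauchy--Schwarz inequality gives
$$\langle D,X'\rangle\le3\langle D,X\rangle+4\sqrt{\langle D,X\rangle\langle D',X'\rangle}.$$

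Let $\alpha_0,\alpha_1,\alpha_2$ be $V(D,X,X)$, $V(D,X,X')$, $V(D,X',X')$. Define $\beta_0,\beta_1,\beta_2$ by exchanging primed and unprimed letters. The two choices of $Z$ give
$$\alpha_1\le3\alpha_0+4\sqrt{\alpha_0\beta_1},\qquad\alpha_2\le3\alpha_1+4\sqrt{\alpha_1\beta_0}.$$
The same holds with $\alpha$ and $\beta$ exchanged. Hence $\alpha_1+\beta_1\lesssim\alpha_0+\beta_0$, and \eqref{shift} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The case $n=1$ is part of Theorem \ref{KS}. Otherwise, by Theorem \ref{dict}, we are given a chain $K_b$ and must find chains of arbitrarily small diameter. We may work in $\R^4$ and project to $\R^n$ at the end. By \eqref{sym} we may assume that the $G_b$ are symmetric, and by scaling that $K_b\subset B$.

Write $P\ominus K=\{y:y+K\subset P\}$. For compact convex sets $P'\subset P$ we have
\begin{equation}\label{erode}
|P\ominus K|-|P'\ominus K|\le|P|-|P'|.
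\end{equation}
Indeed, suppose that $P'$ is cut from $P$ by one half-space. Translation by a point of $K$ that is extreme in the normal direction carries $(P\ominus K)\setminus(P'\ominus K)$ into $P\setminus P'$. The general case follows by making countably many cuts.

Fix $0<\eta<1$ and a large $b_0$. Put $L_{b_0}=\eta B$, and for $b>b_0$ put
$$P_b=\eta K_{b-1}+L_{b-1},\qquad L_b=T_bP_b\ominus\eta K_{b-1}.$$
Then $L_b\subset P_b\ominus\eta K_{b-1}=L_{b-1}$, and $P_{b+1}\subset T_bP_b$. Also $T_{\eta G_b}P_b\supset\eta K_b+L_{b-1}$. As long as $|L_{b-1}|>0$, \eqref{erode} and Proposition \ref{doubling} give
$$|L_{b-1}|-|L_b|\le\D_{G_b}(P_b)\le C_{1/\eta}\big(|\eta K_{b-1}+L_{b-1}|-|\eta K_b+L_{b-1}|\big).$$
The nested sets $K_b$ converge in the Hausdorff metric. If $b_0$ is large, Proposition \ref{morse} bounds every partial sum of the right sides by $|\eta B|/2$. So $L_b$ is never empty, and the sets $P_{b+1}$ form a chain inside $2\eta B$.
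\end{proof}

\section{Theorem \ref{B}}\label{secB}

We work in $\R^5$ until the last proof of this section. A step is {\em basic} if $G=\pm a$ with probability $p<1/4$ each, and $G=0$ otherwise. A {\em block} is a finite sequence of basic steps, and we write $T$ for the composition of their operators. We look for blocks that take a thin slice off a cube but destroy a small ball.

A {\em prism} in a convex body $K=-K$ consists of:
\begin{itemize}
\item a linear functional $\nu$, with maximum $c$ on $K$, and a vector $\ve$ with $\nu(\ve)=1$;
\item a 4-dimensional polytope $F\subset K\cap\{\nu=c\}$;
\item a depth $0<\Delta<c$ such that $F-\Delta\ve\subset K$.
\end{itemize}
We project along $\ve$ to $\R^4$. For compact convex $H\subset\R^4$, put $m_F(H)=V(F,F,F,H)/|F|$. Consider the following statement.

\medskip\noindent
$(P_r)$ {\em For every prism and all $\eps,R>0$ there is a block such that:
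\begin{enumerate}
\item[(i)] $T(K+\eps B)\supset K\cap\{|\nu|\le c-\Delta\}$.
\item[(ii)] Let $L\subset RB$ be compact and convex. If $\nu\le c'$ on $L$, and $L\cap\{\nu\ge c'-r\Delta\}$ projects into $H$, then $\nu\le c'-r\Delta(1-64m_F(H))+\eps$ on $TL$.
\end{enumerate}}
\medskip

Thus narrow bodies are cut about $r$ times as deeply as $K$. Let $(S_r)$ be the same statement for simplices $F$ only.

\begin{prop}\label{fast}
$(P_r)$ holds for arbitrarily large $r$.
\end{prop}

We will raise $r$ by bending $F$ slightly into several facets, and treating each of them with the blocks already found. A {\em roof} over $F$ is a polyhedron
$$Q=\{(x,y)\in F\times\R:\ \nu_i(x,y)\le h_i\text{ for all }i\},\qquad\nu_i(x,y)=y+\xi_i\cdot x,$$
where $\ve=(0,1)$ and each inequality defines a facet $F_i$. Let $A_i>0$ be the volume of the projection of $F_i$. Basic steps act on roofs by the same formula as on compact sets. The gain comes from the following failure of Proposition \ref{doubling}.

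\begin{lem}\label{gadget}
For every $r_0$ there are a roof $Q$ over a simplex, a basic step $\sigma=(\theta,G)$ with $\theta\cdot\ve=1$, a facet of the roof $Q'=T_\sigma Q$ with functional $\nu_*$ and projected volume $A_*$, and a number $g_0>0$, such that:
\begin{enumerate}
\item $Q-\ve/2\subset Q'$;
\item $\nu_*\le\lambda h_{Q'}(\nu_*)-g_0$ on $T_\sigma(\lambda Q)$, for $0<\lambda\le1/64$;
\item $2r_0|Q\setminus Q'|\le A_*g_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose small numbers $\omega$, $p$, $a$, in that order. In coordinates $x_1,\dots,x_5$, put $\ve=-(1,1,1,1,0)$, $t=x_1+2x_2-x_3-x_4$, $\theta=-\nabla t$ and $S=x_1+x_2+x_4$. Let
$$s_i=x_i\ \ (i\le4),\qquad s_5=S-\omega(x_3-2a),\qquad s_6=S-2\omega(x_3-5a).$$
Define $Q$ by $s_1,\dots,s_6\ge0$ and by five walls parallel to $\ve$. The walls do not depend on $a$, and they bound a simplex in $\R^5/\R\ve$ with $0$ in its interior. Let $\ell$ be the length of the part of the $x_5$-axis between the walls.

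No three of the $\nabla s_i$ have $\theta$ in their span. Indeed, the first four coordinates of $\theta$ are nonzero, and their ratios to those of $\nabla s_5$, or of $\nabla s_6$, are distinct. If a subspace of dimension at most 3 misses $\theta$, it still does so after we add a generic vector of $\ve^\perp$. We can therefore choose the walls so that any set of constraints whose gradients span $\theta$ contains either five independent ones, or four independent ones among the $s_i$.

Chords parallel to $\ve$ show that $Q-a\ve\subset Q'$. So $Q'$ is a roof, and (1) holds.

Consider the points of $Q$ with $s_5=0$ and $4a\le x_3\le5a$, with $x_5$ in the middle half of the axis. They lie in $Q'$: use a chord along the ray from $(0,0,2a,0,x_5)$. So $s_5=0$ defines a facet of $Q'$, with $\nu_*=-\nabla s_5/(3-\omega)$ and $A_*\gtrsim\ell\omega^2a^3$.

For (2), scale so that $a=1$, and let the $s_i$ now be the constraints of $\lambda Q$. On $\lambda Q$ we have
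$$s_5\ge t/2,\qquad s_5\ge s_5-s_6=\omega(x_3-8\lambda),\qquad s_5\ge x_4-\omega x_3.$$
A point of $T_\sigma(\lambda Q)$ has the form $x=px_++px_-+(1-2p)x_0$, where $x_\pm,x_0\in\lambda Q$ lie at the levels $t(x)\pm1$ and $t(x)$. If $t(x)\ge-1/2$, then $s_5(x_+)\ge1/4$. Otherwise the third or fourth coordinate of $x_0$ exceeds $1/4$, and $s_5(x_0)\ge\omega/8$. In both cases $s_5(x)\ge p/4$. So (2) holds with $g_0=pa/12$.

For (3), consider the sets $J$ of constraints of $Q$ whose gradients do not span $\theta$. For each one, fix a vector $v_J$ orthogonal to those gradients, with $\theta\cdot v_J=1$. Let $C_1$ bound the derivatives of all the constraints along all the $v_J$. If the constraints with value at most $C_1a$ at $x\in Q$ form such a set $J$, then $x\pm av_J\in Q$, so $x\in Q'$. Hence, apart from a set of volume $O(a^5)$, the set $Q\setminus Q'$ lies within $O(a)$ of the $x_5$-axis, and its distance from the walls is any desired multiple of $a$. We may therefore drop $x_5$ and the walls, scale so that $a=1$, and work in a bounded part of $\R^4$.

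Let $m_i(t)$ be the minimum of $s_i$ on the slice of $Q$ at level $t$. Given $x$, let $s_i(x)$ be the smallest of its six values. Take for $x_\pm$ bounded minimizers of $s_i$ at the levels $t(x)\pm1$, and solve for $x_0$. This shows that $x\in Q'$ unless two of the values $s_j(x)$ are $O_\omega(p)$, or
\begin{equation}\label{bad}
s_i(x)<p\big(m_i(t+1)+m_i(t-1)\big).
\end{equation}
The first alternative accounts for volume $O_\omega(p^2)$.

For $i\le4$, the facet $x_i=0$ meets every level, so $m_i\equiv0$. If \eqref{bad} holds with $i=5$, then $2\le x_3\le8$ up to $O_\omega(p)$. If it holds with $i=6$, then $7\le x_3\le11$, because $m_6(t)=0$ for $t\le-9$. In both cases $S\lesssim\omega$ and $t\pm1\in[-13,0]$. On this interval $m_5,m_6\lesssim\omega$, as the points $(30\omega,0,x_3,0)$ show. So \eqref{bad} accounts for volume $O(p\omega^3)$, with an absolute constant. Altogether
$$|Q\setminus Q'|\le\ell a^4(Cp\omega^3+C_\omega p^2)+O(a^5),\qquad A_*g_0\gtrsim\ell a^4p\omega^2.$$
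This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{fast}]
$(P_1)$ holds with the single step $\theta=\nu$, $a=\Delta$, and $p$ small. Part (ii) is clear. For (i), take any points $x_\pm\in K$ at the levels $\nu(x)\pm\Delta$; then $x_0=x+O(p)$.

We will show that $(S_r)$ implies $(P_r)$. We will also show that, for $1\le r\le r_0$, $(P_r)$ implies $(S_{r+g})$, where $g>0$ depends only on $r_0$. These two implications prove the proposition.

\smallskip
{\em The setting.} Fix a prism and $\eps,R$. Let $r'$ be the constant we are aiming for, either $r$ or $r+g$. In (ii) we may assume that $H$ lies in a fixed bounded set and that $0<m_F(H)<1/64$. Use the height $y=\nu-c$, and choose $\gamma\ll\eta\ll\eps$.

We run through a decreasing family of roofs over $F$, all flattened by the map $y\mapsto\gamma y$. The flattened top surface starts just below height $0$, and it stops within $O(\gamma)$ of height $-\Delta+2\eta$. Let $K'=K\cap\{|\nu|\le c-\Delta\}$. For each roof $Q$, let $K(Q)$ be the convex hull of $K'$, the part of the flattened $Q$ above height $-\Delta$, and the negative of that part. Then $K'\subset K(Q)\subset K$. The flattened slopes are $O(\gamma)$, so each flattened $F_i$ lies in a supporting hyperplane of $K(Q)$. To prove (i), it is enough to pass from each $K(Q)$ to the next, using up balls of total radius at most $\eps$.

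For (ii) we maintain bounds $\nu_i\le w_i$ on what remains of $L$. These will always correspond to levels of $\nu$ at least $\eta$ above $c'-r'\Delta$. After flattening, all our functionals differ from $\nu$ by $O(\gamma)$ on $RB$. So only points of $L$ within $O(\gamma)$ of these levels matter, and they all project into $H$. We compute in the unflattened coordinates.

\smallskip
{\em Motions.} A {\em motion} is a family of roofs $Q_t$ of fixed combinatorial type, with fixed $\nu_i$, in which $h_i$ decreases at a constant speed $v_i>0$. Let $c_{ij}$ be the 3-dimensional volume of the projection of $F_i\cap F_j$, divided by $|\xi_i-\xi_j|$. Put
$$(\LL w)_i=\frac1{4A_i}\sum_jc_{ij}(w_j-w_i),\qquad b_i=\frac1{4A_i}\int h_H({\bf n}).$$
The last integral is over the part of $\partial F$ lying under $F_i$, and $\bf n$ is the outer normal. Then $\LL$ generates an irreducible Markov chain that is reversible for the weights $A_i$. Also $\dot A_i=-4A_i(\LL v)_i$, and the $A$-weighted mean of $b$ is $m_F(H)$.

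Assume $(P_r)$, or assume $(S_r)$ and that the $F_i$ are simplices. Fix constants $W_i\ge64rv_i$. We claim that one block passes from the initial $K(Q_t)$ to the final one, and lets the bounds evolve by
\begin{equation}\label{ode}
\dot w_i=-rv_i+W_i\big((\LL w)_i+b_i\big),
\end{equation}
with arbitrarily small errors, uniformly in $L$ and $H$.

To see this, divide time into intervals of length $s$. In each interval, lower the facets one at a time by $v_is$. For the $i$-th facet, apply the hypothesis to a copy of $F_i$ shrunk by a factor $1-o(1)$, so that it lies in the current facet. Part (i) of the hypothesis takes care of $K(Q_t)$.

For small $s$, the Euler step of \eqref{ode} is monotone in $w$. So we may replace $w_i$ by the actual maximum of $\nu_i$ on $L$. (If that maximum is below $w_i-1$, there is nothing to prove.) The projection $H_i$ of $L\cap\{\nu_i\ge w_i-rv_is\}$ is then nonempty. It lies in $H$, and on it $(\xi_j-\xi_i)\cdot x\le w_j-w_i+O(s)$. The facet formula for mixed volume gives
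$$0\le m_{F_i}(H_i)\le(\LL w)_i+b_i+O(s).$$
Part (ii) of the hypothesis now yields the Euler step up to $o(s)$. The claim follows by taking $s$ small, and then taking the errors in the hypothesis much smaller.

\smallskip
{\em $(S_r)$ implies $(P_r)$.} Lift the vertices of $F$ to generic heights, to get a roof whose facets $F_i$ are simplices. Use one motion, with $v_i=1$ and $W_i=64r$. The solution of \eqref{ode} is
$$w_i(t)=w_i(0)-rt(1-64m_F(H))+O(1),$$
uniformly in $t$. After flattening, this gives (ii).

\smallskip
{\em $(P_r)$ implies $(S_{r+g})$.} After an affine change of $x$, the roof $Q$ of Lemma \ref{gadget} lies over $F$. Since $F$ is a simplex, $H$ lies in a translate of $\lambda F$ with $\lambda=m_F(H)$. So, translating $L$, we may take $H=\lambda F$, and start from the bounds $w=\lambda h$ given by $\lambda Q$. Put $z=w-\lambda h$. Since $m_{F_i}(F_i)=1$, equation \eqref{ode} becomes
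\begin{equation}\label{odez}
\dot z_i=-(r-\lambda)v_i+W_i\big(\lambda+(\LL z)_i\big).
\end{equation}
We repeat, $O(1/\gamma)$ times, a cycle of three stages that carries $Q$ to $Q-\tau\ve$.

The first stage is the step $\sigma$. After flattening it has $\theta=\nu+O(\gamma)$ and amplitude $O(\gamma)$. So its random points differ in height from their mean by $O(\gamma)$. For $\rho\ge\eps/2$ we claim that
$$K(Q')+\rho B\subset T_\sigma\big(K(Q)+(\rho+O(\gamma^2))B\big).$$
An extreme point of the left side has the form $y+\rho{\bf n}$, where $y$ is an extreme point of $K(Q')$ with outer normal $\bf n$. If $\bf n$ is within a small fixed angle of $\pm\nu$, then $\pm y$ lies on the top surface of $Q'$, so $y\in T_\sigma K(Q)$. Otherwise a tangent chord shows that $\rho{\bf n}\in T_\sigma((\rho+O(\gamma^2))B)$. This proves the claim, and the total radius used in all the cycles is $O(\gamma)$. As for $L$, we have $T_\sigma(\lambda Q)\subset\lambda Q'$. So relative to $Q'$ we may take $z_*=-g_0$, and $z_i=0$ for every other functional.

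The second stage is the motion $Q_t=(1-t)Q'+tQ-t\ve$, for $\eta'\le t\le1-\eta'$ with $\eta'$ small. Here $v_i=1-D_i$, where $D_i=h_Q(\nu_i)-h_{Q'}(\nu_i)\in[0,\frac12]$. Take $W_i=64r-4D_i$. Then $W_i-4v_i$ does not depend on $i$, so by reversibility
\begin{align*}
\frac d{dt}\sum A_iz_i&=\sum A_i\big((W_i-4v_i)(\LL z)_i-(r-\lambda)v_i+\lambda W_i\big)\\
&\le-(r-\lambda-64r\lambda)|F|+r\sum A_iD_i.
\end{align*}
The time integral of $\sum A_iD_i$ is at most $|Q\setminus Q'|$. By the maximum principle for \eqref{odez}, $z$ is bounded independently of $\eta'$. No block is needed to pass from $Q'$ to its subset $Q_{\eta'}$, or from $Q_{1-\eta'}$ to its subset $Q-\ve$. These two passages change $\sum A_iz_i$ by $O(\eta')$. By Lemma \ref{gadget}(3), the weighted mean of $z$ is now at most
$$-(r-\lambda-64r\lambda)-2g_1+O(\eta'),\qquad\text{where }g_1=A_*g_0/(4|F|).$$

The third stage lowers $Q-\ve$ to $Q-\tau\ve$, with $v_i=1$ and $W_i=64r$. The mean of $z$ decreases at the rate $r-\lambda-64r\lambda$, and $z$ approaches its mean exponentially fast. So for a large $\tau$, depending only on $r_0$, the cycle ends with
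$$w_i\le\lambda h_Q(\nu_i)-r\tau(1-64\lambda)-g_1.$$
Put $g=g_1/\tau$. Each cycle then lowers the roof by $\tau$, and lets us lower the bounds by $(r+g)\tau(1-64\lambda)$. After flattening, this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $K_m=[-1,1]^4\times[-1-2^{-m},1+2^{-m}]$. Proposition \ref{fast}, with $r$ large, gives a block such that
$$T(K_{m-1}+2^{-m}B)\supset K_m,\qquad T(B/128)=\emptyset.$$
Concatenate these blocks. We get a sequence of basic steps, with unit vectors $\theta_j$ and parameters $a_j,p_j$, that has a chain but no chain of small diameter. The same is true in $\R^n\supset\R^5$, by projection.

Choose $p'_j<1/2$ with $p'_j(1-p'_j)=p_j$. By \eqref{sym} we may replace the $j$-th variable by the function $a_j(1_{[0,p'_j]}-p'_j)$ on the circle $\R/\Z$. Each block then destroys $B/256$. Let $G_j$ be the moving average of this function over intervals of length $s_j$. Its graph is a trapezoid. It is a conditional expectation of the previous variable, so there is still a chain. By compactness, each block still destroys $B/256$ if its $s_j$ are small enough. It remains to realize the steps $(\theta_j,G_j)$, up to summable errors, in Theorem \ref{dict}.

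Choose primitive vectors $n_j\in\Z^n$, with $|n_j|\ge2^j$ and with direction within $2^{-j}$ of $\theta_j$, such that any $n$ consecutive ones are independent. Then choose the $s_j$ so that $\kappa_j=s_j/a_j$ decreases and $\kappa_j|n_j|\le2^{-j}$.

Starting from $(1,0)$, define primitive vectors $(q_j,{\bf p}_j)\in\Z^{n+1}$ as follows. Let $v_j$ be the primitive vector of $\Z^n+\Z{\bf p}_j/q_j$ in the direction of $n_j$. Note that $q_j|v_j|\ge|n_j|$. Require that
$${\bf p}_{j+1}-q_{j+1}{\bf p}_j/q_j=v_j.$$
This determines $q_{j+1}$ modulo $q_j$, and we choose it within $q_j$ of $q_j^2|v_j|/\kappa_j$. Then $q_j/q_{j+1}\lesssim\kappa_j/|n_j|$. The limit $\alpha=\lim{\bf p}_j/q_j$ exists, and $\xi_j=q_j\alpha-{\bf p}_j$ satisfies
$$q_{j+1}\xi_j=q_j(v_j+\xi_{j+1}),\qquad q_j\xi_j=\kappa_j\big(\theta_j+O(2^{-j})\big).$$

If $m\in\Z^n$ and $m\cdot\alpha\in\Z$, then $m\cdot\xi_j=0$ for large $j$. So $m\cdot n_j=0$ for large $j$, and $m=0$. Let $\beta$ be a unit vector parallel to no integer vector. Then
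$$\Gamma=\{(m+(m\cdot\alpha+l)\beta,\ m\cdot\alpha+l):m\in\Z^n,\ l\in\Z\}$$
is an aperiodic scheme. Its lattice $\Lambda$ consists of the vectors $(k+\beta\cdot\xi,\xi)$ with $k\in\Z$ and $\xi\in k\alpha+\Z^n$. Put $q_j'=q_j+\beta\cdot\xi_j$ and $z_j=(q_j',\xi_j)$.

We check that a tail of $(z_j)$ is the sequence of Section \ref{Picture}. Let $j$ be large, and let $z\in\Lambda$ have $|k|\le q_{j+1}$ and $|\xi|\le|\xi_j|/2$. The point $\xi-k\xi_j/q_j$ lies in $\Z^n+\Z{\bf p}_j/q_j$, within $|\xi_j|$ of the segment $[-v_j,v_j]$. Points of this lattice off the line $\R n_j$ are at distance at least $1/(q_j|n_j|)$ from it, which exceeds $|\xi_j|$. So $z=lz_{j+1}+l'z_j$ with integers $l,l'$ and $|l|\le1$. The bound on $|\xi|$ forces $l'=0$, as required. No three consecutive $z_j$ lie in a plane, since $n_j$ and $n_{j+1}$ are not parallel. So every index is one of the $i_b$.

By nested intervals, choose $0<t<t'$ such that, modulo 1,
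$$q_j't=s_j+O(q_j/q_{j+1}),\qquad q_j't'=p'_j+O(q_j/q_{j+1}).$$
Take the window $[0,t]\cup[t',t'+t]$ and $f=1_{[0,t]}-1_{[t',t'+t]}$. The two intervals are a positive distance apart, so the weights of $\mu_f$ are strongly PE.

At the step $b$ corresponding to $z_j$, only multiples of $z_j$ occur in Proposition \ref{ridge}. The series $\sum_m\hat f(mq_j')e(mz)$ is $1/q_j'$ times the difference of the indicator functions of two arcs. These arcs have length $\{q'_jt\}$ and start at $0$ and at $\{q'_jt'\}$. So its mean-zero primitive, divided by $\xi_j\cdot\theta_b$, is $G_j+O(2^{-j})$, when $\theta_b$ is oriented along $\xi_j$. This primitive has Lipschitz constant $O(1/\kappa_j)$.

Up to rescaling the period, $g_b$ is the convolution of this primitive with a probability measure of first moment $O(q_j/M+|\xi_j|R_{b-1})$. The convolution changes it by $O(\eps_b^3+R_{b-1}/q_j)$, which is summable by \eqref{growth}. The direction $\theta_b$ is also within $O(2^{-j})$ of the prescribed one. By Theorem \ref{dict}, $[\mu_f]$ is WB and is not AN.
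\end{proof}

\section{Theorem \ref{C}}\label{secC}

In codimension 2, the excess mass at a given scale can sit in sparse tubes rather than in slabs. The flux from larger scales can then be routed around the tubes.

For a $2\times n$ matrix $A$, let
$$f(z)=s_{A_{11}}(z_1)\,s_{A_{22}}(z_2),\qquad s_a(z)=\{z-a\}-\{z\},\qquad\mu_f=\sum_{m\in\Z^n}f(x+Am)\delta_m.$$
Here $f$ is a function on $\R^2/\Z^2$, and $|\hat f(k)|\le1/r(k)$ with $r(k)=\max(1,|k_1|)\max(1,|k_2|)$. Let $\xi_k$ be a shortest representative of $kA$ modulo $\Z^n$. Put $\Phi_s=\phi*\phi_2*\phi_4*\dots*\phi_{2^s}$ and $u_s=\Phi_s*\mu_f$.

\begin{prop}\label{tubes}
There is a matrix $A$ with algebraically independent entries such that, for every $x$, the function $u_0$ is the divergence of a bounded field but $2^s\|u_s\|\not\to0$.
\end{prop}

\begin{proof}
{\em The matrices.} We use a nested construction with prime denominators, in the manner of Kaufman \cite{K}. At stage $j$ put $N=10\cdot4^j$ and $q=N^2+1$. Let $h=h_j$ be a very large prime, with $h_j>h_{j-1}^4$, and put $\delta=q^{-2}h^{-3}$. Let $\tilde A$ have columns $(1,N)/q$, $(-N,1)/q$, $0,\dots,0$. These generate a square lattice $H\supset\Z^2$ of spacing $q^{-1/2}$, with dual $H^*\subset\Z^2$. We consider the matrices
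\begin{equation}\label{family}
A=(a+\tilde A)/h+\delta M.
\end{equation}
Here $a$ is an integer matrix such that $q(a+\tilde A)$ has rank 2 modulo $h$. The matrix $M$ lies in the open cube of side $1/(10n)$ centered at $(I_2\ 0)$. Put
$$\mathcal E_j=\{k\in hH^*:0<\delta|k|\le1/4\}.$$
For $k\in\mathcal E_j$ we have $\xi_k=\delta kM$ and $|k|\le h^4$.

Choose $M$, and $a$ modulo $h$, uniformly at random. We claim that
\begin{equation}\label{prob}
\mathbb P(|\xi_k|\le\rho)\le C_q\rho^n\qquad(k\ne0,\ k\notin\mathcal E_j),
\end{equation}
uniformly in $h$. The vector $\delta kM$ has size $O(\delta|k|)$ and density $O((\delta|k|)^{-n})$. Let $\eta=k(a+\tilde A)/h$ modulo $\Z^n$.

If $k\notin h\Z^2$, then $|\eta|\ge1/(hq)$, and the law of $\eta$ is at most twice the uniform law on a coset of $h^{-1}\Z^n/\Z^n$. The event is then empty unless $\rho$ or $\delta|k|$ is at least a constant times $1/(hq)$. In either case \eqref{prob} follows. If $k\in h\Z^2$, then either $|\eta|\ge1/q$ or $\delta|k|>1/4$, and \eqref{prob} follows in the same way.

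Let $\Sigma_j(A)$ be the sum of $1/(r(k)|\xi_k|)$ over the nonzero $k\notin\mathcal E_1\cup\dots\cup\mathcal E_j$ with $|\xi_k|<|k|^{-1/8}$. By \eqref{prob}, the $k$-th term is uniformly integrable, with mean at most $C_q|k|^{-1/8}/r(k)$. These bounds are summable. Similarly, the mean of $\Sigma_0$ over $U_0=(0,1)^{2n}$ is less than some $C_0<\infty$.

Suppose that $U_{j-1}$ is a finite union of open boxes on which $\Sigma_{j-1}$ has mean less than $C_0$. As $h\to\infty$, the boxes \eqref{family} whose closures lie in $U_{j-1}$ become equidistributed in it. By dominated convergence, $\Sigma_j$ has mean less than $C_0$ on their union when $h$ is large. Remove a thin neighborhood of the $j$-th algebraic hypersurface defined over $\mathbb Q$, keeping this inequality, and call the remaining union of boxes $U_j$.

Take $A_j\in U_j$ with $\Sigma_j(A_j)<C_0$, and let $A$ be a limit point. Then $A$ lies in every $U_j$. By lower semicontinuity, the same sum taken over $k\notin\bigcup\mathcal E_j$ satisfies $\Sigma_\infty(A)\le C_0$.

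\smallskip
{\em The main terms.} Let $f_s$ be the convolution of $f$ with $\phi^1$, at scale $1/K_s=2^{-8s}$, in each variable. As in Proposition \ref{ridge}, $|f-f_s|$ has a majorant whose Fourier coefficients are $O(1/K_s)$. Its frequencies lie on the two axes and satisfy $|k|\le K_s$. At most $O((s+1)K_s^{3/4})$ of them lie in $\bigcup\mathcal E_j$.

Let $P_{s,j}$ be the part of
$$\Phi_s*\mu_{f_s}(y)=\sum_k\hat f_s(k)\hat\Phi_s(\xi_k)e(k\cdot x+\xi_k\cdot y)$$
that comes from $\mathcal E_j$. A frequency $k$ contributes at scale $s$ only if $|k|\le K_s$ and $|\xi_k|<2^{-s}$. Therefore
$$\sum_s2^s\Big\|u_s-\sum_jP_{s,j}\Big\|\lesssim\Sigma_\infty(A)+\sum_s(s+1)2^sK_s^{-1/4}<\infty.$$

The average of $s_{1/q}(z_1)s_{1/q}(z_2)$ over translations by $H/\Z^2$ is
$$b=q^{-1}\big(1_{[0,1/q)^2+H}-q^{-1}\big).$$
Put $v_j(y)=h^{-2}b(hx+h\delta My)$. For $k'\in H^*$ we have $h^2\hat f(hk')\to\hat b(k')$ as $h\to\infty$, because $hA_{11}$ and $hA_{22}$ tend to $1/q$ modulo 1. The corresponding frequency has size comparable to $|k'|/(qh)^2$. So the contribution of $k'$ to $\sum_s2^s\|P_{s,j}-\Phi_s*v_j\|$ is $O(q^2/(r(k')|k'|))$, which is summable in $k'$. This contribution also tends to zero as $h\to\infty$, since replacing $\hat f$ by $\hat f_s$ costs only $O(h^{-2}|hk'|^{1/8})$. Taking each $h_j$ large, and writing $v=\sum v_j$, we get
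\begin{equation}\label{main}
\sum_s2^s\|u_s-\Phi_s*v\|<\infty.
\end{equation}

Let $w_j=qh^2$. Then $w_jv_j+1/q$ is the indicator function of a family of tubes of width comparable to $w_j$. Their axes are parallel planes of codimension 2, at least $3\cdot4^jw_j$ apart. Choose $s$ with $2^s$ comparable to a small fixed multiple of $w_j$. Then $\Phi_s*v_j\ge1/(2w_j)$ on the axes. For $i<j$ we have $\Phi_s*v_i=0$, and the terms with $i>j$ are $o(1/w_j)$. So $2^s\|u_s\|\not\to0$.

\smallskip
{\em The bounded field.} By \eqref{main} and \eqref{seg}, $u_0-\phi*v$ is the divergence of a bounded field. It remains to treat $\phi*v$. The gradient of the Green function of a square 2-torus is $O(1/\mathrm{dist})$ from its pole, uniformly in the size of the torus. Hence $\phi*v_j=\dv Z_j$ with $Z_j$ smooth and
$$|Z_j|\lesssim w_j/(w_j+d_j),$$
where $d_j$ is the distance to the axes.

Let $\Theta_j$ be a smooth map, radial about each axis, that collapses $\{d_j\le2^jw_j\}$ onto the axes and is the identity where $d_j\ge4^jw_j$. We can give it Lipschitz constant $1+O(2^{-j})$ and displacement $O(2^jw_j)$.

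Suppose that $Y$ is smooth, with $\dv Y=\sum_{j<i\le J}\phi*v_i$. Regard $Y$ as an $(n-1)$-form. Its pullback $\Theta_j^*Y$ vanishes where $d_j\le2^jw_j$, since $\Theta_j$ has rank $n-2$ there. By the homotopy formula, $\dv Y=\dv(\Theta_j^*Y+E)$ with $\|E\|\lesssim2^jw_j\|\dv Y\|\lesssim2^{-j}$. So $Y'=\Theta_j^*Y+E+Z_j$ has divergence $\sum_{j\le i\le J}\phi*v_i$, and
$$\|Y'\|\le\max\{(1+C2^{-j})\|Y\|,\,C\}+C2^{-j}.$$
Iterating from $Y=0$ gives a bound independent of $J$. Take a weak-$*$ limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Add rows to $A$ to get a $c\times n$ matrix with algebraically independent entries, and take $x\in\R^c$ generic. Consider the canonical tiling of the graph of $A$. It is the projection of the stepped surface in $\R^{n+c}$ with vertices $\lfloor(y,Ay+x)\rfloor$, $y\in\R^n$. We identify the graph with $\R^n$ by its first $n$ coordinates.

The vertices $z(m)=(m,\lfloor Am+x\rfloor)$, $m\in\Z^n$, are the top corners of the faces parallel to $\R^n\times0$. So they can be recognized locally. The weight of $\mu_f$ at $m$ is
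$$\big(z_{n+1}(m)-z_{n+1}(m-e_1)-A_{11}\big)\big(z_{n+2}(m)-z_{n+2}(m-e_2)-A_{22}\big),$$
which is determined by a bounded patch. Placing it at the projection of $z(m)$ gives a comb $\mu$.

That projection is $m+d(m)$, where $d(m)$ is bounded and is an affine function of the internal coordinate of $z(m)$. So $\phi*\mu-u_0$ is the divergence of a field in $\W$, namely the smoothed flow along the segments between $m$ and $m+d(m)$. By Lemma \ref{fields} and Proposition \ref{tubes}, $[\mu]$ is WB. If it were AN, we would have $u_0=\dv V$ with $V\in\W$. Then $2^s\|u_s\|\lesssim2^s\|\nabla\phi_{2^s}*V\|\to0$, a contradiction.
\end{proof}

\section{Concluding Remarks}

Each of our counterexamples gives a concrete pair of mass distributions. Spread the comb with a compactly supported bump, and add a large constant. The result admits a bounded transport to that constant density, but no weakly PE transport.

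The slopes in Theorems \ref{B} and \ref{C} have exceptionally good rational approximations, so these theorems say nothing about substitution tilings. The window in Theorem \ref{B} has two components, which we used to produce variables $G_j$ that are only rarely large. We do not know whether WB implies AN when $n\ge5$ and the window is a single non-canonical interval. Theorem \ref{dict} reduces that question to one about chains.

\begin{thebibliography}{99}
\bibitem{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, Sobolev martingales, Rev. Mat. Iberoam. 37 (2021).
\bibitem{BL} Bi-Lipschitz rectifiability of codimension-one cut-and-project sets with interval windows, preprint, arXiv:2612.23231.
\bibitem{BB} J. Bourgain and H. Brezis, On the equation $\dv Y=f$ and application to control of phases, J. Amer. Math. Soc. 16 (2003).
\bibitem{D} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, Ann. Inst. Fourier 35 (1985).
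\bibitem{EGKL} M. Etkind, S. Grepstad, M. Kolountzakis and N. Lev, Bounded remainder sets, bounded distance equivalent cut-and-project sets, and equidecomposability, arXiv:2511.21148.
\bibitem{H} A. Haynes, Planar cut-and-project sets with interval windows are bi-Lipschitz equivalent to lattices, arXiv:2611.26707.
\bibitem{HKW} A. Haynes, M. Kelly and B. Weiss, Equivalence relations on separated nets arising from linear toral flows, Proc. London Math. Soc. 109 (2014).
\bibitem{HKP} M. Hering, A. K\"uronya and S. Payne, Asymptotic cohomological functions of toric divisors, Adv. Math. 207 (2006).
\bibitem{K} R. Kaufman, On the theorem of Jarn\'ik and Besicovitch, Acta Arith. 39 (1981).
\bibitem{KS2} M. Kelly and L. Sadun, Pattern equivariant cohomology and theorems of Kesten and Oren, arXiv:1404.0455.
\bibitem{KS} M. Kelly and L. Sadun, Pattern equivariant mass transport in aperiodic tilings and cohomology, arXiv:1809.09789.
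\bibitem{L} M. Laczkovich, Uniformly spread discrete sets in $\R^d$, J. London Math. Soc. 46 (1992).
\bibitem{LX} B. Lehmann and J. Xiao, Correspondences between convex geometry and complex geometry, arXiv:1607.06161.
\bibitem{Schl} M. Schlottmann, Generalized model sets and dynamical systems, in {\em Directions in Mathematical Quasicrystals}, Amer. Math. Soc., 2000.
\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{SS} Y. Smilansky and Y. Solomon, BiLipschitz and bounded displacement equivalence of Delone sets, arXiv:2609.01763.
\bibitem{V} J. Vaaler, Some extremal functions in Fourier analysis, Bull. Amer. Math. Soc. 12 (1985).
\end{thebibliography}

\end{document}
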